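\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\textbf{Modular subgroups of arbitrary Coxeter groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\lL{{\mathcal L}}
\def\Abs{{\rm Abs}}
\def\Fix{{\rm Fix}}
\def\Mov{{\rm Mov}}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}[1][Proof]
  {\par\noindent\emph{#1.}\ }{\qed\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
A subgroup of a Coxeter group $W$ is called modular if each of its cosets has a minimum in the absolute order. Athanasiadis and Roichman proved that a parabolic subgroup of a finite Coxeter group is modular exactly when its roots span a modular flat. This correspondence is extended here to all subgroups of all Coxeter groups, and the modular subgroups are classified. It is also shown that modularity is decided by the cosets of absolute length at most three, and that this bound is sharp. As an application, the parabolic quotients of a finite irreducible group $W$ whose rank generating polynomial divides that of $W$ are determined.
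\end{abstract}

\section{Introduction}

Every coset of a standard parabolic subgroup of a Coxeter group $W$ has a minimum in the weak order. This fact underlies most inductive arguments about Coxeter length. If length is measured with respect to all reflections, the weak order becomes the absolute order \cite[Section 2.4]{Armstrong}, and the corresponding statement is usually false. Athanasiadis and Roichman \cite{AR} called a subgroup $H$ \emph{modular} when it is true, that is, when all cosets of $H$ have a minimum in the absolute order. Their main theorem \cite[Theorem 3.9]{AR} says that if $W$ is finite and $H$ is parabolic, then $H$ is modular if and only if the span of its roots is a modular element of the lattice of flats of the root system. The modular elements of this finite lattice had been determined by Barcelo and Ihrig \cite{BI98}. Related results concern supersolvability, for the lattice of parabolic subgroups of a possibly infinite Coxeter group \cite{BI99} and for complex reflection arrangements \cite{HR}.

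Both proofs in \cite{AR} rest on Carter's formula for absolute length as a dimension. This formula fails in infinite groups, where absolute length is typically unbounded \cite{Duszenko}. We show that the theorem nevertheless holds with no hypothesis on $W$ or $H$: in every Coxeter group, of finite or infinite rank, the modular subgroups are exactly the reflection subgroups attached to modular flats (Theorem \ref{thm:main}). The same theorem lists these subgroups, and shows that only cosets of absolute length at most three need to be tested. For a parabolic subgroup it even suffices that these cosets have unique shortest elements. In particular, a proper modular subgroup of an infinite irreducible Coxeter group of finite rank has order at most two.

These results and their proofs settle Questions 3.14, 3.18 and 3.20 of \cite{AR}. As an application, the divisibility problem which motivated that paper \cite[Question 2.5]{AR} is solved for parabolic subgroups of finite irreducible groups (Theorem \ref{thm:divide}).

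\section{Basic concepts}
\label{sec:basic}

Let $(W,S)$ be a Coxeter system, where $S$ may be infinite, with identity $e$ and set of reflections $T$. Our references for standard facts, including the classification and the exponents of the finite Coxeter groups, are \cite{BjB, Bou, Humphreys}. The \emph{absolute length} $\ell(w)$ is the least number of reflections with product $w$. It is subadditive and invariant under conjugation, and $(-1)^{\ell(w)}$ is the sign of $w$. In the \emph{absolute order} $\Abs(W)$ one has $u \le_T v$ when $\ell(v) = \ell(u) + \ell(u^{-1}v)$. All cosets in this paper are left cosets.

\begin{defn} \rm (\cite{AR})
Let $H$ be a subgroup of $W$. The \emph{length} of a coset $x$ of $H$ is $\ell(x) = \min \{\ell(w): w \in x\}$, and the elements attaining this value are the \emph{shortest} elements of $x$. The subgroup $H$ is \emph{modular} if each of its cosets has a minimum in $\Abs(W)$.
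\end{defn}

Thus $w$ is the minimum of $wH$ exactly when $\ell(wh) = \ell(w) + \ell(h)$ for all $h \in H$. In that case $w$ is the unique shortest element of $wH$.

Let $V$ be the geometric representation of $W$, with its invariant symmetric bilinear form $(\cdot,\cdot)$ and root system $\Phi$. Each root $\alpha$ satisfies $(\alpha,\alpha) = 1$ and determines the reflection $t_\alpha(v) = v - 2(v,\alpha)\alpha$. We regard a set of roots as a graph, in which two roots are adjacent if they are not orthogonal. The graph $\Phi$ is connected exactly when $W$ is irreducible. For a subgroup $H$ we write $\Phi_H = \{\alpha \in \Phi: t_\alpha \in H\}$, and $V_H$ for the span of $\Phi_H$. A \emph{reflection subgroup} is one generated by reflections, and a \emph{parabolic subgroup} is a conjugate of $W_J = \langle J \rangle$ for some $J \subseteq S$.

\begin{defn} \rm
A \emph{flat} is a subspace of $V$ spanned by roots. The lattice of flats, ordered by inclusion, is denoted by $\lL_W$. A flat $Z$ is \emph{modular} if $Y \cap Z$ is a flat for every flat $Y$. For any flat $Z$ we set $W_Z = \langle t_\alpha: \alpha \in \Phi \cap Z \rangle$.
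\end{defn}

In $\lL_W$ the join of $Y$ and $Z$ is $Y+Z$ and their meet is the span of $\Phi \cap Y \cap Z$. Hence for finite $S$ our definition is equivalent to the usual one \cite{Stanley}, which asks that $\dim Y + \dim Z = \dim (Y \wedge Z) + \dim (Y \vee Z)$ for all $Y$. Every parabolic subgroup $H$ equals $W_Z$ for $Z = V_H$. When $W$ is infinite, $W_Z$ need not be parabolic. The \emph{type} of $Z$ is that of $W_Z$.

A flat of dimension two will be called a \emph{plane}. It is \emph{finite} or \emph{infinite} according to the number of roots it contains. The following description comes from Dyer's theory of reflection subgroups \cite{Dyer90, Dyer91}; see also \cite[Section 2]{DH}.

\begin{fact} \label{fact:planes}
Let $U$ be a plane. Then $W_U$ is a dihedral group, so a product of three of its reflections is a reflection.
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] If $U$ is finite, then the form is positive definite on $U$ and $\Phi \cap U$ is the vertex set of a regular $2m$-gon, where $W_U$ has type $I_2(m)$ and $m \ge 2$.
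\item[{\rm (b)}] If $U$ is infinite, then $\Phi \cap U = \{\pm \alpha_k: k \in \ZZ\}$, where for some $\theta \ge 0$ we have $(\alpha_j,\alpha_k) = \cosh ((j-k)\theta)$ and $\alpha_{k-1} + \alpha_{k+1} = 2 \cosh (\theta)\, \alpha_k$.
\end{itemize}
In particular, roots $\alpha \ne \pm\beta$ span a finite plane if and only if $|(\alpha,\beta)| < 1$.
\end{fact}

Since the form on $V$ may be degenerate, we define moved spaces in a larger representation. (For elements below a Coxeter element, another remedy is given in \cite{Gobet}.) The space $\widehat V = V \oplus V^*$ carries the nondegenerate form $(v+f, v'+f') = (v,v') + f(v') + f'(v)$. The formula for $t_\alpha$ extends the action of $W$ to $\widehat V$; the Coxeter relations hold because a positive definite plane is an orthogonal direct summand of $\widehat V$. We let $\Mov(w)$ and $\Fix(w)$ be the image and the kernel of $w-1$ on $\widehat V$. Then $\Fix(w) = \Mov(w)^\perp$, $\Mov(t_\alpha) = \RR\alpha$, and $\Mov(w) \ne \{0\}$ for $w \ne e$. The next lemma is standard linear algebra.

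\begin{lemma} \label{lem:mov}
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] If $\Mov(u) \cap \Mov(v) = \{0\}$, then $\Mov(uv) = \Mov(u) \oplus \Mov(v)$.
\item[{\rm (b)}] The space $\Mov(t_{\beta_1} \cdots t_{\beta_k})$ is contained in the span of $\beta_1,\dots,\beta_k$, with equality if these roots are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
The identity $uv-1 = (u-1)v + (v-1)$ gives $\Mov(uv) \subseteq \Mov(u) + \Mov(v)$, and hence the inclusion in (b). Under the hypothesis of (a), the same identity shows that $\Fix(uv) = \Fix(u) \cap \Fix(v) = (\Mov(u) \oplus \Mov(v))^\perp$. Comparing codimensions proves (a). The rest of (b) follows by induction.
\end{proof}

It follows that $\dim \Mov(w) \le \ell(w)$, that $\Mov(w)$ is a plane when $\ell(w) = 2$, and that $\Mov(h) \subseteq Z$ for $h \in W_Z$. In particular $\Phi_{W_Z} = \Phi \cap Z$.

We call $W$ \emph{locally finite} if $W_J$ is finite for every finite $J \subseteq S$. In such a group, $W_Z$ is a finite parabolic subgroup for every flat $Z$ of finite dimension. Carter's results \cite[Lemmas 1--3]{Carter} take the following form.

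\begin{fact} \label{fact:carter}
Let $W$ be locally finite, $K$ a reflection subgroup and $w \in K$. Then $\ell(w) = \dim \Mov(w)$, and $w$ is a product of $\ell(w)$ reflections of $K$, whose roots form a basis of $\Mov(w)$. Moreover, $\ell(wt_\alpha) < \ell(w)$ for every root $\alpha \in \Mov(w)$.
\end{fact}

For finite $W$ and $X = W/H$, let $W_T(q)$, $H_T(q)$ and $X_T(q)$ be the generating polynomials of $\ell$ on $W$, $H$ and $X$. If $e_1,\dots,e_n$ are the exponents of $W$, then \cite[Section 3.9]{Humphreys}
\begin{equation} \label{eq:exp}
W_T(q) \ = \ \prod_{i=1}^n (1 + e_i q).
\end{equation}

\begin{theorem} \label{thm:AR}
{\rm (\cite[Proposition 3.4 and Theorem 3.9]{AR})}
Let $H$ be a parabolic subgroup of a finite Coxeter group $W$. Then $H$ is modular if and only if $V_H$ is a modular flat, and this holds if and only if $W_T(q) = H_T(q) X_T(q)$.
\end{theorem}

\begin{example} \label{ex:classical} \rm
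Let $\varepsilon_i$, for $i \in \Omega$, be orthonormal vectors. We write $A(\Omega) \subseteq D(\Omega) \subseteq B(\Omega)$ for the reflection groups whose roots are, up to normalization,
\[ \{\varepsilon_i - \varepsilon_j\}, \qquad \{\pm\varepsilon_i \pm \varepsilon_j\}, \qquad \{\pm\varepsilon_i \pm \varepsilon_j\} \cup \{\pm \varepsilon_i\} \qquad (i \ne j). \]
For finite $\Omega$ these are the Coxeter groups of the classical types. By the classification of finite Coxeter groups, an infinite irreducible locally finite group has type $A_\infty$ or $A_{\infty,\infty}$ (the one-sided and two-sided infinite paths), $B_\infty$ or $D_\infty$. These are realized in the same way, with $\Omega$ countably infinite.

Let $H$ be a reflection subgroup of $B(\Omega)$. Join $i$ and $j$ if one of $\varepsilon_i \pm \varepsilon_j$ lies in $\Phi_H$, and choose a spanning tree in each component $C$ of the resulting graph on $\Omega$. After replacing some $\varepsilon_i$ by $-\varepsilon_i$, we have $\varepsilon_i - \varepsilon_j \in \Phi_H$ for all edges of these trees, so that $H \supseteq A(C)$. Therefore $H$ is a direct product, with one factor $A(C)$, $D(C)$ or $B(C)$ for each $C$. No signs need to be changed if $H \subseteq A(\Omega)$. \qed
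\end{example}

\section{Modular subgroups}
\label{sec:modular}

This section states the main theorem, derives its first consequences and proves its easier implications. The proof is completed in Section \ref{subsec:finite}.

\begin{defn} \label{def:standard} \rm
A subgroup $H$ of an irreducible Coxeter group $W$ is \emph{basic} if one of the following holds:
\begin{itemize}
\itemsep=0pt
\item[(a)] $H$ is trivial, is generated by one reflection, or equals $W$;
\item[(b)] $(W,H)$ is $(A(\Omega), A(\Omega'))$ or $(B(\Omega), B(\Omega'))$ for some $\Omega' \subseteq \Omega$.
\end{itemize}
\end{defn}

\begin{theorem} \label{thm:main}
Let $W$ be any Coxeter group and $H$ any subgroup of $W$. The following are equivalent:
\begin{itemize}
\itemsep=0pt
\item[{\rm (i)}] $H$ is modular.
\item[{\rm (ii)}] $H = W_Z$ for a modular flat $Z$.
\item[{\rm (iii)}] Every coset of $H$ of length at most three has a minimum in $\Abs(W)$.
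\item[{\rm (iv)}] $H = W_Z$ for a flat $Z$, and every coset of $H$ of length at most three has a unique shortest element.
\item[{\rm (v)}] $H$ is generated by basic subgroups, one in each irreducible component of $W$.
\end{itemize}
Neither in {\rm (iii)} nor in {\rm (iv)} can three be replaced by two.
\end{theorem}

When $W$ is finite and $H$ is parabolic, ${\rm (i)} \Leftrightarrow {\rm (ii)}$ is part of Theorem \ref{thm:AR} and ${\rm (ii)} \Leftrightarrow {\rm (v)}$ is known from \cite{BI98}. We will use the former result but not the latter. Since basic subgroups are parabolic in finite rank, Theorem \ref{thm:main} has the following consequences. The second one answers \cite[Question 3.20]{AR}, which asks for infinite modular subgroups.

\begin{corollary} \label{cor:finiterank}
A subgroup $H$ of a Coxeter group $W$ of finite rank is modular if and only if $H$ is parabolic and $V_H$ is a modular element of $\lL_W$.
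\end{corollary}

\begin{corollary} \label{cor:infinite}
Let $W$ be infinite and irreducible. If $W$ has type $A_\infty$, $A_{\infty,\infty}$ or $B_\infty$, then it has infinite proper modular subgroups. Otherwise its only proper modular subgroups are $\{e\}$ and the subgroups $\{e,t\}$ for $t \in T$.
\end{corollary}

\begin{example} \rm
Corollary \ref{cor:finiterank} fails in infinite rank. The subgroup $A(2\NN)$ is modular in the group $A(\NN)$ of type $A_\infty$. It is not parabolic, since an infinite orbit of a parabolic subgroup on $\NN$ has finite complement. \qed
\end{example}

\begin{proposition} \label{prop:sufficient}
Condition {\rm (v)} of Theorem \ref{thm:main} implies {\rm (i)} and {\rm (ii)}.
\end{proposition}

\begin{proof}
Absolute length is additive over the irreducible components of $W$, and every flat is a direct sum of flats of the components. So we may assume that $W$ is irreducible. Case (a) of Definition \ref{def:standard} is clear, because $w$ and $wt$ are comparable for every $t \in T$.

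In case (b) we have $H = W_Z$, where $Z$ consists of the vectors of $V$ supported on $\Omega'$. By Example \ref{ex:classical}, after a change of signs which does not affect $Z$, any given flat is a direct sum of spaces of the form ${\rm span}\{\varepsilon_i: i \in C\}$ or ${\rm span}\{\varepsilon_i - \varepsilon_j: i,j \in C\}$, for pairwise disjoint sets $C$. Intersecting with $Z$ replaces each $C$ by $C \cap \Omega'$. Hence $Z$ is modular.

We now argue as in \cite{AR}. Let $w$ be a shortest element of a coset of $H$. By Fact \ref{fact:carter}, $\Mov(w)$ is a flat containing no root of $H$. The flat $\Mov(w) \cap Z$ is therefore zero, and Lemma \ref{lem:mov} (a) gives $\ell(wh) = \ell(w) + \ell(h)$ for all $h \in H$.
\end{proof}

The next observation gives a negative answer to \cite[Question 3.14]{AR}, which asks for a modular subgroup not generated by reflections.

\begin{proposition} \label{prop:ideal}
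Suppose that every coset of $H$ of length one has a minimum. If $h = t_1 \cdots t_k \in H$ with $t_i \in T$ and $k = \ell(h)$, then $t_i \in H$ for all $i$. In particular, $H$ is a reflection subgroup.
\end{proposition}

\begin{proof}
If $t_1 \notin H$, then $t_1 H$ has length one and its minimum must be $t_1$. This gives $\ell(t_1 h) = k+1$, whereas $\ell(t_1 h) = k-1$. So $t_1 \in H$, and we apply induction to $t_1 h$.
\end{proof}

\section{Premodular subgroups}
\label{sec:pre}

This section isolates a property which follows from each of conditions (ii), (iii) and (iv) of Theorem \ref{thm:main} and involves only elements of length at most two. Such elements are well understood in every Coxeter group, and we will see that the property nearly implies (v).

\subsection{Premodularity}

By a \emph{plane of $H$} we mean a plane spanned by two elements of $\Phi_H$.

\begin{defn} \rm
A reflection subgroup $H$ of $W$ is \emph{premodular} if:
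\begin{itemize}
\itemsep=0pt
\item[(P1)] every root in a plane of $H$ belongs to $\Phi_H$;
\item[(P2)] whenever $\ell(w) = 2$ and $\ell(wh) \le 2$ for some $h \in H \setminus \{e\}$, the plane $\Mov(w)$ contains an element of $\Phi_H$.
\end{itemize}
\end{defn}

\begin{lemma} \label{lem:unique}
Let $H$ be a reflection subgroup whose cosets of length at most two have unique shortest elements.
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] $H$ satisfies {\rm (P1)}. If $t_1 \ne t_2$ are reflections with $t_1t_2 \in H$, then $t_1, t_2 \in H$.
\item[{\rm (b)}] $H$ is premodular, provided that for all $t_1, t_2, t_3 \in T$,
\begin{equation} \label{eq:three}
t_1t_2t_3 \in H \ \text{ and } \ \ell(t_1t_2t_3) = 3 \quad \Longrightarrow \quad t_1 \in H.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By hypothesis, a coset containing two reflections is $H$ itself. This gives the second assertion. If $\beta$ is a root in the plane spanned by $\alpha, \alpha' \in \Phi_H$, then $t_\beta H$ contains the distinct reflections $t_\beta$ and $t_\beta t_\alpha t_{\alpha'}$. This gives (P1).

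(b) Let $w$ and $h$ be as in (P2). The coset $wH$ has two elements of length at most two, so $\ell(wH) \le 1$. If $w \in H$, we are done by (a). Otherwise $tw \in H$ for some reflection $t \notin H$. The length of $tw$ is odd, and by (\ref{eq:three}) it is not three. Thus $w = t t_\alpha$ with $\alpha \in \Phi_H$, and $\alpha \in \Mov(w)$ by Lemma \ref{lem:mov} (b).
\end{proof}

\begin{proposition} \label{prop:pre}
Each of conditions {\rm (ii)}, {\rm (iii)} and {\rm (iv)} of Theorem \ref{thm:main} implies that $H$ is premodular.
\end{proposition}

\begin{proof}
Assume (ii). Then (P1) is clear. Let $w$ and $h$ be as in (P2). If $\Mov(w) \cap Z$ were zero, Lemma \ref{lem:mov} would give $\ell(wh) \ge 2 + \dim \Mov(h) \ge 3$. So $\Mov(w) \cap Z$ is a nonzero flat and contains a root.

For (iii), combine Proposition \ref{prop:ideal} and Lemma \ref{lem:unique}.

Assume (iv). We need only check (\ref{eq:three}). If $h = t_1t_2t_3 \in H$ has length three, then the roots of the $t_i$ are linearly independent by Fact \ref{fact:planes}. They therefore lie in $\Mov(h) \subseteq Z$.
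\end{proof}

The following lemma is the key to the classification.

\begin{lemma} \label{lem:orth}
Let $H$ be premodular and $\beta \in \Phi \setminus \Phi_H$.
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] If $\gamma \in \Phi_H$ and $(\beta,\gamma) \ne 0$, then $t_\beta \gamma \notin \Phi_H$.
\item[{\rm (b)}] Every plane of $H$ contains a root orthogonal to $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (P1), since $\gamma$ and $t_\beta \gamma$ span a plane containing $\beta$. For (b), let the plane $U$ be spanned by $\alpha, \alpha' \in \Phi_H$ and set $h = t_\alpha t_{\alpha'}$ and $w = t_\beta h t_\beta$. Then $\ell(w) = 2$ and $\Mov(w) = t_\beta U$. Moreover,
\[ w h^{-1} \ = \ t_\beta \cdot (h t_\beta h^{-1}) \]
has length at most two. By (P2) there is a root $\gamma \in U$ with $t_\beta \gamma \in \Phi_H$. Since $\gamma \in \Phi_H$ by (P1), part (a) shows that $(\beta,\gamma) = 0$.
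\end{proof}

\subsection{Reduction to locally finite groups}
\label{subsec:infinite}

In this subsection we work under the following hypothesis:
\begin{itemize}
\item[$(*)$] $W$ is irreducible, and $H$ is a premodular subgroup with $H \ne W$ and $|H| > 2$.
\end{itemize}

\begin{lemma} \label{lem:connected}
No root is orthogonal to all of $\Phi \setminus \Phi_H$, and $\Phi_H$ is connected.
\end{lemma}

\begin{proof}
Let $N$ be the subspace of $V$ orthogonal to $\Phi \setminus \Phi_H$. It is invariant under $H$. Suppose that $\alpha \in N$ and $\alpha'$ are adjacent roots. Then $\alpha' \in \Phi_H$, so $N$ contains $\alpha - t_{\alpha'}\alpha$, which is a nonzero multiple of $\alpha'$. Since $\Phi$ is connected, $N$ contains either all roots or none. It contains no element of the nonempty set $\Phi \setminus \Phi_H$, and the first assertion follows.

The graph $\Phi$ has diameter at most two. Indeed, if $\gamma_0, \gamma_1, \gamma_2, \gamma_3$ were a shortest path, then $t_{\gamma_2}\gamma_1$ would be orthogonal to neither $\gamma_0$ nor $\gamma_3$. Now suppose that $\alpha$ and $\alpha'$ lie in different components of $\Phi_H$, and let $\beta$ be a root adjacent to both. Then $\beta \notin \Phi_H$. By (P1), the only roots in the plane spanned by $\alpha$ and $\alpha'$ are $\pm\alpha$ and $\pm\alpha'$, since any other would join them in $\Phi_H$. This contradicts Lemma \ref{lem:orth} (b).
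\end{proof}

\begin{lemma} \label{lem:finite1}
Every plane of $H$ is finite.
\end{lemma}

\begin{proof}
Suppose that $U$ is an infinite plane of $H$, with roots $\pm\alpha_k$ as in Fact \ref{fact:planes} (b), and let $c = \cosh\theta$. By Lemma \ref{lem:connected}, some root $\beta \notin \Phi_H$ is not orthogonal to $U$. By Lemma \ref{lem:orth} (b), we may shift the indices so that $(\beta,\alpha_0) = 0$. The vector $\delta = \alpha_1 - c\alpha_0$ satisfies $(\delta,\alpha_0) = 0$, $(\delta,\delta) = 1-c^2$ and $b := (\beta,\delta) \ne 0$. The recurrence gives $\alpha_k = x_k \alpha_0 + y_k \delta$, where
\[ x_k = \cosh k\theta, \qquad y_k = \frac{\sinh k\theta}{\sinh\theta} \qquad (y_k = k \text{ if } \theta = 0). \]
Hence $(\beta,\alpha_k) = by_k$ and
\[ (t_\beta \alpha_k, \alpha_j) \ = \ x_jx_k - \kappa \, y_jy_k, \qquad \text{where } \ \kappa = c^2 - 1 + 2b^2 > 0. \]

Let $k \ge 1$. By Lemma \ref{lem:orth}, the root $t_\beta \alpha_k$ lies outside $\Phi_H$ and is therefore orthogonal to $\alpha_j$ for some $j = j(k)$. The last formula forces $j(k) \ge 1$ and $z_{j(k)} z_k = \kappa$, where $z_k = x_k/y_k$. The sequence $z_1, z_2, \dots$ is positive and strictly decreasing. It follows that $j(1) > j(2) > \cdots$ is an infinite decreasing sequence of positive integers, which is absurd.
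\end{proof}

\begin{lemma} \label{lem:finite2}
Every plane which contains an element of $\Phi_H$ is finite.
\end{lemma}

\begin{proof}
Suppose that $\alpha \in \Phi_H$ lies in an infinite plane $M$, and choose a root $\beta \in M \setminus \{\alpha\}$ with $c := (\alpha,\beta) \ge 1$. By Lemma \ref{lem:finite1}, $\Phi_H \cap M = \{\pm\alpha\}$. Since $\Phi_H$ is connected and $|H|>2$, there is a root $\alpha' \in \Phi_H \setminus \{\pm\alpha\}$ adjacent to $\alpha$. The plane $U$ spanned by $\alpha$ and $\alpha'$ is finite, of type $I_2(m)$ with $m \ge 3$.

We first show that $c=1$. By Lemma \ref{lem:orth} (b), each of the infinitely many roots in $M \setminus \{\pm\alpha\}$ is orthogonal to one of the finitely many roots in $U$. Hence some root $\eta \in U$ is orthogonal to all of $M$. Then $\alpha, \eta$ is an orthonormal basis of $U$, and the rotation of $U$ by a right angle preserves the polygon $\Phi \cap U$. Lemma \ref{lem:orth} (b) now says that the orthogonal projection to $U$ of any root outside $\Phi_H$ is a multiple of a root in $U$. Among the roots $\gamma = x\alpha + y\eta$ with $y \ne 0$, choose one for which $|x/y|$ is largest. Since $m \ge 3$ we have $x \ne 0$, so $t_\beta\gamma \notin \Phi_H$. The projection of $t_\beta \gamma$ to $U$ is
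\[ (1-2c^2)\,x\alpha + y\eta. \]
The choice of $\gamma$ implies that $|1-2c^2| \le 1$, and so $c = 1$.

The nonzero vector $\delta = \beta - \alpha$ is thus orthogonal to $U$ and to itself. This is the situation of an affine Weyl group of rank two, and we will find two of its rotations in one coset of $H$. For $\mu \in U$, define $\tau_\mu: V \to V$ by the usual formula for translations,
\[ \tau_\mu(v) \ = \ v + (v,\delta)\mu - \Big( (v,\mu) + \tfrac12 (\mu,\mu)(v,\delta) \Big) \delta. \]
Identifying $W$ with its image in $GL(V)$, one finds by substitution that
\[ \tau_\mu \tau_\nu = \tau_{\mu+\nu}, \qquad g \tau_\mu g^{-1} = \tau_{g\mu} \ \ (g \in W_U), \qquad t_\beta t_\alpha = \tau_{-2\alpha}. \]
So $\Lambda = \{\mu \in U: \tau_\mu \in W\}$ is a $W_U$-invariant additive subgroup of $U$. It contains the basis $2\alpha, 2t_{\alpha'}\alpha$ of $U$, and hence is not contained in a finite union of lines through the origin.

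Since $m \ge 3$, there are two distinct nontrivial rotations $\rho, \sigma \in W_U \subseteq H$. The maps $1-\rho$ and $1-\sigma$ commute and are invertible on $U$. Choose $\mu \in \Lambda$ so that $\lambda = (1-\sigma)\mu$ is orthogonal to no root in $U$, and set $\lambda' = (1-\rho)\mu$ and $\nu = (1-\rho)(1-\sigma)\mu$. Then $\lambda, \lambda' \in \Lambda$, and
\[ w := \tau_\lambda \rho \tau_\lambda^{-1} = \tau_\nu \rho, \qquad \tau_{\lambda'} \sigma \tau_{\lambda'}^{-1} = \tau_\nu \sigma = w \cdot \rho^{-1}\sigma \]
both have length two. By (P2), the plane $\Mov(w) = \tau_\lambda U$ meets $\Phi_H$. Thus $\tau_\lambda \gamma = \gamma - (\gamma,\lambda)\delta \in \Phi_H$ for some root $\gamma \in U$. By the choice of $\lambda$, the roots $\gamma$ and $\tau_\lambda\gamma$ are distinct. Since $(\gamma, \tau_\lambda\gamma) = 1$, they span an infinite plane of $H$, contrary to Lemma \ref{lem:finite1}.
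\end{proof}

\begin{proposition} \label{prop:locfin}
Under hypothesis $(*)$, the group $W$ is locally finite.
\end{proposition}

\begin{proof}
Fix $\alpha \in \Phi_H$. Every finite subset of $S$ lies in a finite set $J \subseteq S$ such that $P = W_J$ is irreducible and contains $t_\alpha$. We show that $P$ is finite. Let $O$ be the $P$-orbit of $\alpha$. The span of $O$ is $P$-invariant, so it contains every root of $P$ which is not orthogonal to it. As $\Phi_P$ is connected, $O$ contains a basis $\gamma_1,\dots,\gamma_n$ of $V_P$.

By Lemma \ref{lem:finite2}, any two nonproportional elements of $O$ span a finite plane. The finite subgroups of $P$ have bounded order, since each lies in a finite parabolic subgroup \cite[Section 4.5]{BjB}. By Fact \ref{fact:planes} (a), the form therefore takes finitely many values on $O \times O$. So the map $\gamma \mapsto ((\gamma,\gamma_i))_{1 \le i \le n}$ has finite image on $O$. It is also injective: if $\gamma$ and $\gamma'$ have the same image, then $\gamma - \gamma'$ is orthogonal to $V_P$, whence $(\gamma,\gamma') = 1$ and $\gamma = \gamma'$. Thus $O$ is finite. Since $P$ acts faithfully on $V_P$, and hence on $O$, it is finite too.
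\end{proof}

\subsection{Locally finite groups}
\label{subsec:finite}

It remains to go through the irreducible locally finite groups. Two lemmas about rank three keep the case analysis short.

\begin{lemma} \label{lem:rank3}
Let $P$ be a finite Coxeter group of rank three, and let $K$ be a proper reflection subgroup of rank three which satisfies {\rm (P1)}. Then $P$ has type $H_3$ and $K$ has type $A_1 \times A_1 \times A_1$.
\end{lemma}

\begin{proof}
If $P$ has type $I_2(m) \times A_1$, then $K$ contains the second factor and two reflections of the first, so (P1) gives $K = P$. In type $A_3$, any three transpositions with independent roots generate $P$. In type $B_3$, the factors of $K$ in Example \ref{ex:classical} have full rank, so each is $B(C)$, or $D(C)$ with $|C| \ge 2$. By (P1), $\Phi_K$ contains $\varepsilon_1, \varepsilon_2, \varepsilon_3$, and then all roots.

So $P$ has type $H_3$. A product of two distinct reflections of $P$ has order $2$, $3$ or $5$. Hence $K$ has type $A_3$, $A_2 \times A_1$, $I_2(5) \times A_1$ or $A_1 \times A_1 \times A_1$. The first is impossible because $P \cong {\rm Alt}_5 \times \ZZ_2$ has no element of order four. The next two are impossible because the centralizer of a reflection has order $120/15 = 8$.
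\end{proof}

\begin{lemma} \label{lem:pairs}
Assume $(*)$, and let $U$ be a plane of $H$ of type $I_2(m)$ with $m \ge 3$. There is a flat $Y \supseteq U$ of dimension three such that $W_Y$ is irreducible and not contained in $H$. For every such flat, $(Y,U)$ has type $(A_3,A_2)$ or $(B_3,B_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:connected}, some root $\beta \notin \Phi_H$ is not orthogonal to $U$, and we may take $Y = U + \RR\beta$.

Let $Y$ be any flat as in the statement. The group $W_Y$ is finite by Proposition \ref{prop:locfin}. The reflections of $H \cap W_Y$ generate a proper nonabelian subgroup of $W_Y$ satisfying (P1). By Lemma \ref{lem:rank3} it has rank two, so $\Phi_H \cap Y \subseteq U$. Given a plane $M \subseteq Y$, choose $w \in W_M$ and $h \in W_U$ of length two. The length of $wh \in W_Y$ is even and at most three. By (P2), $M$ contains a root of $U$. Hence $U$ is modular in the lattice of flats of $W_Y$.

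Theorem \ref{thm:AR} and (\ref{eq:exp}) now show that $m-1$ is an exponent of $W_Y$. In type $A_3$ we have $m=3$. In type $B_3$ we have $m \in \{3,4\}$ and the exponents are $1,3,5$. In type $H_3$ we have $m \in \{3,5\}$ and the exponents are $1,5,9$. The result follows.
\end{proof}

Call $(P,H)$ an \emph{exceptional pair} if $H$ is a parabolic subgroup of the Coxeter group $P$ and the pair has type $(D_4,A_2)$ or $(F_4,B_2)$.

\begin{proposition} \label{prop:classify}
Let $H$ be a premodular subgroup of an irreducible Coxeter group $W$. Then either $H$ is basic, or $(P,H)$ is an exceptional pair for some parabolic subgroup $P$ of $W$.
\end{proposition}

\begin{proof}
We may assume $(*)$. Then $W$ is locally finite, and by (P1) it has rank at least three. The graph $\Phi_H$ is connected, so $H$ has a plane $U$ of type $I_2(m)$ with $m \ge 3$. In the classical types, connectedness also means that only one factor of $H$ in Example \ref{ex:classical} is nontrivial.

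\emph{Type $A$.} Here $H = A(C)$, which is basic.

\emph{Type $B$.} The case $H = D(C)$ violates (P1). If $H = A(C)$, then $|C| \ge 3$, and three coordinates from $C$ give a pair of flats of type $(B_3,A_2)$ forbidden by Lemma \ref{lem:pairs}. So $H = B(C)$, which is basic.

\emph{Types $H_3$ and $H_4$.} By Lemma \ref{lem:pairs}, $H$ has no plane of type $I_2(5)$. So $U$ has type $A_2$. All planes of this type are conjugate, and hence $U$ lies in a flat $Y$ of type $H_3$. Lemma \ref{lem:pairs} forces $W_Y \subseteq H$. This is impossible, since $Y$ contains a plane of type $I_2(5)$.

\emph{Type $F_4$.} There is no flat of type $A_3$. By Lemma \ref{lem:pairs} and (P1), all edges of the connected Coxeter graph of $H$ have label $4$. Thus $H = W_U$ has type $B_2$, and $(W,H)$ is exceptional.

\emph{Types $D$ and $E$.} If $H$ has rank two, then $H = W_U$ has type $A_2$. All planes of this type are conjugate, so $H$ lies in a parabolic subgroup of type $D_4$. Suppose that $H$ has rank at least three. In these types, the span of two orthogonal roots contains no further roots up to sign. By Lemma \ref{lem:orth} (b),
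\begin{equation} \label{eq:rule}
\text{a root adjacent to two orthogonal elements of $\Phi_H$ belongs to $\Phi_H$.}
\end{equation}

Let $W = D(\Omega)$. If $H = D(C)$, choose distinct $i,j \in C$ and $k \notin C$; then $\varepsilon_i + \varepsilon_k$ is adjacent to both of $\varepsilon_i \pm \varepsilon_j$. If $H = A(C)$, choose distinct $i,j,k,l \in C$; then $\varepsilon_i + \varepsilon_k$ is adjacent to $\varepsilon_i - \varepsilon_j$ and $\varepsilon_k - \varepsilon_l$. Both cases contradict (\ref{eq:rule}).

Let $W$ have type $E_n$. Number the simple roots so that $\alpha_1, \alpha_3, \alpha_4, \dots, \alpha_n$ form a path and $\alpha_2$ is adjacent to $\alpha_4$. The roots orthogonal to a given root form a system of type $A_5$, $D_6$ or $E_7$, so $W$ is transitive on pairs of orthogonal roots. Since $\Phi_H$ contains such a pair, we may assume that $\alpha_2, \alpha_3 \in \Phi_H$. By (\ref{eq:rule}) we have $\alpha_4 + \cdots + \alpha_k \in \Phi_H$ for $4 \le k \le n$, and so $\alpha_4,\dots,\alpha_n \in \Phi_H$ by (P1). Applying (\ref{eq:rule}) to $\alpha_2$ and $\alpha_5$ gives $\alpha_1 + \alpha_3 + \alpha_4 \in \Phi_H$, and hence $\alpha_1 \in \Phi_H$. Thus $H = W$, a contradiction.
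\end{proof}

\begin{lemma} \label{lem:exceptional}
Let $(P,H)$ be an exceptional pair. Then:
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] $H$ is not modular in $P$, and $V_H$ is not modular in $\lL_P$;
\item[{\rm (b)}] every coset of $H$ in $P$ of length at most two has a minimum;
\item[{\rm (c)}] some coset of $H$ in $P$ has length three and more than one shortest element.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The exponent $2$ of $A_2$ is not among the exponents $1,3,3,5$ of $D_4$, and the exponent $3$ of $B_2$ is not among the exponents $1,5,7,11$ of $F_4$. Apply Theorem \ref{thm:AR}.

(b) Let $\ell(w) \le 2$. If $\Mov(w) \cap V_H = \{0\}$, then $w$ is the minimum of $wH$ by Lemma \ref{lem:mov} and Fact \ref{fact:carter}. Otherwise the flat $Y = \Mov(w) + V_H$ has dimension at most three and $wH \subseteq W_Y$. Either $W_Y$ is $H$ or $H \times A_1$, or $(W_Y,H)$ has type $(A_3,A_2)$ or $(B_3,B_2)$. In each case $H$ is modular in $W_Y$ by Proposition \ref{prop:sufficient}.

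(c) By (a) and (b), some coset has no element of length at most two. It has $|H|/2 \ge 3$ elements of odd length. These have length three, because $P$ has rank four.
\end{proof}

\begin{corollary} \label{cor:final}
Let $H$ be a premodular subgroup of any Coxeter group $W$. If $V_H$ is modular, or if every coset of $H$ of length three has a unique shortest element, then $H$ satisfies condition {\rm (v)} of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
The reflection subgroup $H$ is generated by its intersections $H'$ with the irreducible components $W'$ of $W$, and each $H'$ is premodular in $W'$. Suppose that some $H'$ is not basic. By Proposition \ref{prop:classify}, there is an exceptional pair $(P,H')$ with $P \subseteq W'$. For every flat $Y \subseteq V_P$ we have $Y \cap V_H = Y \cap V_{H'}$. So $V_H$ is not modular, by Lemma \ref{lem:exceptional} (a). For $w \in P$, the cosets $wH$ and $wH'$ have the same shortest elements, since length is additive over the components. So the other hypothesis fails as well, by Lemma \ref{lem:exceptional} (c).
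\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:sufficient}, (v) implies (i) and (ii). Clearly (i) implies (iii), and (i) and (ii) together imply (iv). Each of (ii), (iii) and (iv) implies (v), by Proposition \ref{prop:pre} and Corollary \ref{cor:final}. The last assertion follows from parts (a) and (b) of Lemma \ref{lem:exceptional}.
\end{proof}

\section{An application to rank generating polynomials}
\label{sec:divide}

In this section $W$ is finite and $X = W/H$. Athanasiadis and Roichman asked when $X_T(q)$ divides $W_T(q)$ \cite[Question 2.5]{AR}, and introduced modularity as a sufficient condition. We show that it is also necessary for parabolic subgroups of irreducible groups. The analogous statement with $H_T(q)$ in place of $X_T(q)$ is due to Barcelo and Ihrig \cite{BI98}.

\begin{theorem} \label{thm:divide}
Let $H$ be a parabolic subgroup of a finite irreducible Coxeter group $W$. Then $X_T(q)$ divides $W_T(q)$ if and only if $H$ is modular or, equivalently, basic.
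\end{theorem}

The proof rests on a numerical property of exponents.

\begin{lemma} \label{lem:exponents}
Let $H$ be a parabolic subgroup of a finite irreducible Coxeter group $W$ of rank $n \ge 3$. Let $\lambda_1 \ge \cdots \ge \lambda_n$ consist of a submultiset of the exponents of $W$, and let $\mu_1 \ge \cdots \ge \mu_n$ consist of the exponents of $H$, both padded with zeros. If
\begin{equation} \label{eq:sumprod}
\sum_i \lambda_i = \sum_i \mu_i \qquad \text{and} \qquad \prod_i (1+\lambda_i) = \prod_i (1+\mu_i),
\end{equation}
then $\lambda = \mu$.
\end{lemma}

\begin{proof}
The case $H = W$ is clear, so let $H \ne W$. The sum in (\ref{eq:sumprod}) is the number of reflections of $H$, and the product is $|H|$.

We first exclude components of type $E$ in $H$. The exponents of $E_7$ are $1,5,7,9,11,13,17$, and those of $E_8$ are $1,7,11,13,17,19,23,29$. If $H$ has type $E_6$, or if $(W,H)$ has type $(E_8, E_6 \times A_1)$, then the sum is $36$ or $37$, respectively, and $\lambda$ has at most four nonzero parts. The inequality of arithmetic and geometric means gives $\prod (1+\lambda_i) < 11^4 < 51840 \le |H|$. If $H$ has type $E_7$, then the sum is $63$, there are at most five nonzero parts, and $\prod (1+\lambda_i) < 14^5 < 2903040 = |H|$. So these cases do not occur.

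We claim that there are no indices $i<j$ with $\lambda_i < \mu_i$ and $\lambda_j > \mu_j$. Suppose otherwise, and set $d = j-i$. Then $\lambda_i,\dots,\lambda_j$ are nonzero and
\begin{equation} \label{eq:gap}
\mu_i - \mu_j \ \ge \ \lambda_i - \lambda_j + 2.
\end{equation}
List the exponents of a component of $H$ in order, together with $0$. Consecutive terms differ by at most $1$ in type $A$, by at most $2$ in types $B$ and $D$, and by at most $4$ in types $I_2(5)$ and $H_3$. A bound which holds for all components also holds for consecutive terms of $\mu$. We now consider the type of $W$.
\begin{itemize}
\itemsep=0pt
\item In type $A_n$ we have $\mu_i - \mu_j \le d \le \lambda_i - \lambda_j$.
\item In types $H_3$ and $H_4$ we have $\mu_i - \mu_j \le 4d \le \lambda_i - \lambda_j$.
\item In types $B_n$, $F_4$, $E_7$ and $E_8$ the exponents are distinct and odd, so $\mu_i - \mu_j \le 2d \le \lambda_i - \lambda_j$.
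\item In type $E_6$ the exponents are $1,4,5,7,8,11$. Since $H$ has at most $20$ reflections, $\lambda$ does not contain all of $4,5,7,8$. Hence $\mu_i - \mu_j \le 2d \le \lambda_i - \lambda_j + 1$.
\end{itemize}
Each of these contradicts (\ref{eq:gap}). In type $D_n$ the exponents are $1,3,\dots,2n-3$ and $n-1$, so there are at least $d$ distinct odd numbers among $\lambda_i,\dots,\lambda_j$. Thus $\lambda_i - \lambda_j \ge 2d-2$, with equality only if $\lambda_i$ is odd. Since $\mu_i - \mu_j \le 2d$, inequality (\ref{eq:gap}) forces equality everywhere. Then $\mu_i = \lambda_i + 1$ is even and $\mu_{i+1} = \mu_i - 2$. But a component of type $A$ or $D$ with the even exponent $\mu_i$ also has the exponent $\mu_i - 1$. This contradiction proves the claim.

By the claim, the differences $\lambda_i - \mu_i$ are nonnegative up to some index and nonpositive afterwards. Their sum is zero, so $\lambda$ majorizes $\mu$. Since $\log(1+x)$ is strictly concave, the majorization inequality \cite[Theorem 108]{HLP} gives $\sum \log(1+\lambda_i) < \sum \log(1+\mu_i)$ unless $\lambda = \mu$.
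\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divide}]
Modularity implies divisibility by Theorem \ref{thm:AR}. In rank at most two every parabolic subgroup is basic, so for the converse we assume that the rank is at least three. Suppose that $W_T(q) = Q(q) X_T(q)$ for a polynomial $Q(q)$. Since $X_T(0) = 1$, equation (\ref{eq:exp}) shows that $Q(q) = \prod (1+\lambda_i q)$ for a submultiset $\lambda$ of the exponents of $W$.

Setting $q=1$ gives $\prod (1+\lambda_i) = |H|$. If two distinct reflections lie in one coset of $H$, then their roots lie in $V_H$ by Lemma \ref{lem:mov} (b), so both belong to $H$. The coefficient of $q$ in $X_T(q)$ is therefore $|T \setminus H|$, and hence $\sum \lambda_i = |T \cap H|$. Lemma \ref{lem:exponents} now gives $Q(q) = H_T(q)$, and $H$ is modular by Theorem \ref{thm:AR}.
\end{proof}

\begin{remark} \rm
Both hypotheses are needed. The subgroup $D_n$ of $B_n$, for $n \ge 2$, is not parabolic and has $X_T(q) = 1+q$. For the reducible group $W = S_{10} \times I_2(15)$ and its parabolic subgroup $H = S_2 \times S_8 \times I_2(15)$, we have $X_T(q) = 1 + 16q + 28q^2 = (1+2q)(1+14q)$. In both examples $X_T(q)$ divides $W_T(q)$, although the subgroup is not modular. \qed
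\end{remark}

\section{Remarks on shortest coset representatives}
\label{sec:shortest}

A single coset of a reflection subgroup may have a unique shortest element without having a minimum \cite[Example 3.3 (d)]{AR}. This section shows that in a finite group the two properties become equivalent once they are required of all cosets. In other words, the hypothesis $H = W_Z$ in Theorem \ref{thm:main} (iv) can then be weakened.

\begin{proposition} \label{prop:shortest}
A reflection subgroup $H$ of a finite Coxeter group is modular if and only if each of its cosets of length at most three has a unique shortest element.
\end{proposition}

\begin{proof}
The condition is clearly necessary. For the converse, by Lemma \ref{lem:unique} and Corollary \ref{cor:final} it suffices to verify (\ref{eq:three}). Suppose that $h = t_1t_2t_3 \in H$ has length three and $t_1 \notin H$. Let $Y = \Mov(h)$, and let $K$ be generated by the reflections of $H \cap W_Y$. Then $K$ has rank three by Fact \ref{fact:carter}, satisfies (P1) by Lemma \ref{lem:unique} (a), and does not contain $t_1 \in W_Y$. By Lemma \ref{lem:rank3}, $K$ is a Sylow $2$-subgroup of $W_Y \cong {\rm Alt}_5 \times \ZZ_2$. It is therefore normalized by an element $w \in W_Y$ of order three.

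The four even elements of $wK$ have length two, so $\ell(wH) \le 1$. We have $w \notin H$, since otherwise Lemma \ref{lem:unique} (a) would give $w \in K$. Thus $wH$ contains a unique reflection $t$, and $t \notin H$. For $k \in K$ we have $ktk^{-1} \in kwH = wH$, so $t$ commutes with $K$. Distinct commuting reflections have orthogonal roots. Hence the root of $t$ is orthogonal to $Y$, and $t$ commutes with $w$. But $tw \in H$, so $t = (tw)^3 \in H$, a contradiction.
\end{proof}

Together with Corollary \ref{cor:finiterank}, this answers \cite[Question 3.18]{AR} in the negative.

\begin{corollary}
Let $H$ be a reflection subgroup of a finite Coxeter group. If each coset different from $H$ contains exactly one reflection, then $H$ is parabolic.
\end{corollary}

Proposition \ref{prop:shortest} does not extend to arbitrary subgroups. Each coset of the center of $B_3$ consists of two elements of opposite signs and so has a unique shortest element, yet the center is not modular. For infinite groups, the arguments above cover only the subgroups $W_Z$, and the following is left open.

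\begin{question}
Let $H$ be a reflection subgroup of an infinite Coxeter group, all of whose cosets have a unique shortest element. Must $H$ be modular?
\end{question}

\end{document}
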